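# THE FINAL FATE OF SPHERICAL DUST COLLAPSE INSIDE A HOT COLLISIONLESS GAS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study the spherical collapse of dust in the presence of a collisionless gas with radial pressure, tangential pressure and energy flux. No explicit general solution is available for this system. We prove that the criterion for a naked singularity in smooth dust collapse remains valid for it. If the free-fall time of the shells has a non-degenerate minimum at the center, the dust forms a naked singularity there, while the stress-energy of the gas stays bounded. The theorem covers a Tolman-Bondi cloud with a small admixture of gas, and also an arbitrarily strong gas field with an arbitrarily small admixture of dust. In the first regime it gives the nonlinear stability of the generic smooth naked singularity of dust, including its global visibility. In the second it shows that every smooth isotropic static star cluster develops a naked singularity when a trace of dust is released from rest at its center. This singularity is globally naked if the dust occupies a small enough ball.

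## I. Introduction

The cosmic censorship hypothesis asserts that the singularities of gravitational collapse are hidden in black holes. Spherical dust is the best understood counter-example [1-3]. Singh and Joshi [4] classified its end state by the first non-vanishing derivative, at the center, of the initial density and velocity profiles. For smooth data the generic case is the one decided by the second derivatives. The singularity is then naked when the collapse time increases outwards.

This picture has since been made much more complete. The local analysis was refined in [5,6], and Ortiz and Sarbach [7] gave conditions for visibility from infinity. Smith [8] recently continued generic clouds through shell crossings by means of thin shells, and found that the naked singularities survive.

All of these works use the explicit Tolman-Bondi solution. Extensions to stressed matter have mostly used other integrable models [9,10] or self-similarity [11]. For a collisionless gas, Rendall [12] argued that velocity dispersion should remove the singularities of dust. The results of [13,14] on dust-like collapse of such a gas concern distributional self-similar solutions and black hole formation, respectively.

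Here we ask whether the dust singularity survives when only part of the matter is cold. The answer is not obvious. In a homogeneous collapse with scale factor $a$, the energy density of a hot gas eventually grows like $a^{-4}$. It therefore overtakes that of the dust, however little gas there is.

Our results are as follows. Consider a smooth solution in which a family of radial geodesics first focuses at the center, and in which the focusing time $T(r)$ has $T''(0)>0$. The solution may be a Tolman-Bondi cloud, or it may be any solution of the Einstein-Vlasov equations with no dust at all. We prove that nearby mixtures of dust and gas form a naked singularity (Theorem 1), and that global visibility persists (Theorem 2). The second-derivative case of [4] is recovered by setting the gas to zero. For dust released from rest in an isotropic cluster, the central derivative $\rho_2$ in the criterion of [4] is replaced by $3\rho_2+5p_2$, where $p$ is the pressure. This quantity is negative for every such cluster (Theorem 3). To our knowledge these are the first proofs of naked singularity formation in dust coupled to a smooth self-gravitating kinetic gas.

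The mechanism is that fast particles cross the collapsing core before it can heat them. The analogous finiteness of the blueshift for test light rays in pure dust is known [15,8]. We also use geodesic deviation to control derivatives of the distribution function, an idea due to Rein and Rendall [16]. The main work is to bound the back-reaction of the gas uniformly, from the stage in which the dust is test matter to the stage in which it dominates.

Section II gives the equations and states Theorem 1. Section III proves it and applies it to star clusters. Section IV treats global visibility and the strength of the singularity, and ends with a discussion.

## II. Focusing of dust in a collisionless gas

We set $G=c=1$. Dot and prime denote $\partial_t$ and $\partial_r$. A congruence of radial timelike geodesics defines coordinates in which

$$ds^2=-dt^2+A^2dr^2+R^2d\Omega^2 .\tag{1}$$

The dust has velocity $u=\partial_t$ and density $\epsilon$. The coordinates also make sense where $\epsilon=0$. Put

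$$e=A^{-1}\partial_r,\qquad W=R'/A,\qquad 1-2m/R=W^2-\dot R^2 .\tag{2}$$

For pure dust, $2m$ and $W^2-1$ are the mass and energy functions of [4].

The gas consists of particles of unit mass with a rotation-invariant distribution function $f(t,\mathbf r,\xi)\ge0$. Here $\mathbf r=r\mathbf n$, the momentum in the frame of the dust is $\xi=w\mathbf n+\xi_\perp$, and $\xi^0=\sqrt{1+|\xi|^2}$. The function $f$ is constant along the geodesics

$$\frac{d\mathbf r}{dt}=\frac1{\xi^0}\Big(\frac wA\mathbf n+\frac rR\xi_\perp\Big),\qquad
\frac{d\xi}{dt}=-\frac{\dot A}{A}w\mathbf n-\frac{\dot R}{R}\xi_\perp+\frac{W-1}{R\xi^0}\big(|\xi|^2\mathbf n-w\xi\big).\tag{3}$$

The density, flux, radial pressure and tangential pressure of the gas are the moments

$$(\rho,j,p,q)=\int\Big(\xi^0,\ w,\ \frac{w^2}{\xi^0},\ \frac{|\xi_\perp|^2}{2\xi^0}\Big)f\,d^3\xi .\tag{4}$$

The field equations are

$$\dot W=4\pi Rj,\qquad m'=4\pi R^2A\big[(\epsilon+\rho)W+j\dot R\big],\tag{5}$$

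$$\ddot R=-\frac m{R^2}-4\pi Rp,\qquad \frac{\ddot A}{A}=\frac{2m}{R^3}-4\pi(\epsilon+\rho-p+2q),\qquad \partial_t(\epsilon AR^2)=0.\tag{6}$$

They imply

$$\dot m=-4\pi R^2(p\dot R+jW).\tag{7}$$

We label the shells so that $R=r$ at $t=0$. The free data are then $\epsilon$, $\dot R$ and $f$. The constraints (5) determine $W$ and $\dot A$, and we require $W>0$. All data are smooth in Cartesian coordinates, and $\epsilon$ and $f$ have compact support.

**Lemma 1.** *Data on an interval of $r$ that satisfy the constraints have a unique smooth local development, which depends continuously on them. It can be continued as long as the following stay bounded: the momenta of the particles, $1/A$, $1/W$, $r/R$, and the $C^1$ norms of $A,\ \dot A,\ R/r,\ \dot R/r,\ (W-1)/r$ and $f$. Away from the center, this holds in any region containing the past of the dust lines and particle paths through its points.*

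*Proof.* First take data on a ball, with $f=0$ near its boundary, and allow $\epsilon$ to have either sign. Use $A$, $\dot A$, $(W-1)/r$ and $f$ as unknowns. Define $R=\int_0^rAW\,dr$, and define $m$ by integrating (5). Evolve the unknowns by (3), the equation for $\dot W$ and the equation for $\ddot A$, with $\epsilon AR^2$ held fixed.

The functions $R/r$, $\dot R/r$ and $m/r^3$ are radial averages of the unknowns and moments, so they are equally regular. In (3), the tensor $\mathbf n\otimes\mathbf n$ is multiplied by even functions vanishing at $r=0$, and the vector $\mathbf n$ in the last term by an odd function. By Taylor's formula these products lose no regularity at the center. Thus the system consists of ordinary differential equations and a transport equation, with no loss of derivatives. The usual iteration is bounded in $C^k$ and contracts in $C^0$ for a short time. The estimates for derivatives of order $k\ge2$ are linear once the lower ones are known. This gives the assertions for the reduced system.

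To recover the remaining Einstein equations, put $E_{ab}=G_{ab}-8\pi T_{ab}$. It is divergence-free, and $E_{01}=0$. Let $\hat m$ be the mass defined by (2). Then

$$(\hat m-m)'=\tfrac12R^2R'E_{00},\qquad E_{00}-E_{11}+2E_{22}=4(\hat m-m)/R^3 .$$

The radial divergence identity becomes $(RE_{11})'=R'[4(\hat m-m)/R^3-E_{00}]$. Hence $E_{11}$ and $E_{22}$ are bounded by a multiple of $\sup_r|E_{00}|$. The other divergence identity is

$$\dot E_{00}+(\dot A/A)(E_{00}+E_{11})+2(\dot R/R)(E_{00}+E_{22})=0 .$$

Gronwall's inequality gives $E_{ab}=0$.

Data on an interval can be extended to a ball. One extends $R,W,\dot R,f$ freely and solves the constraints algebraically for $\dot A$ and $\epsilon$. Away from the center, with $m$ given by (2), the equations for $\dot W,\ddot R,\ddot A$ and $f$ form a closed system with no radial integrals. The uniqueness and derivative estimates can therefore be made along dust lines and particle paths alone. This proves the last assertion. ∎

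Where there is no dust, any radial geodesic congruence can be used in (1). Covering by finitely many charts, Lemma 1 gives Cauchy stability on compact parts of a development.

We now describe the solutions that will be perturbed. Take a smooth solution on $0\le t<t_*$, with $A,R/r,W>0$ and with $t=0$ as a Cauchy surface. We say it has a *simple focus* if near $(t_*,0)$

$$R/r=\tau^\nu\,b(\tau^\nu,r^2),\qquad \tau=T(r)-t,\qquad T(0)=t_*,\qquad Q:=T''(0)>0 .\tag{8}$$

Here $b$ is smooth and positive, $T$ is smooth and even, and one of the following holds.

**(D)** There is no gas, $\epsilon(0,0)>0$ and $\nu=2/3$.

**(G)** There is no dust, $\nu=1$, and the focus is a regular point of a smooth Einstein-Vlasov spacetime.

Apart from the sign of $Q$, the form (8) is automatic at a central focus in either case. For a Tolman-Bondi cloud that is marginally bound or starts from rest, $Q$ is a positive multiple of $-\epsilon''(0,0)$. This is the second-derivative condition of [4].

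**Theorem 1.** *Fix a reference solution with a simple focus, a compact set $\mathcal K$ of phase space, and constants $B,r_B>0$. Consider data with $\epsilon,f\ge0$ that differ from the reference data only in $\mathcal K$ and its projection to space, and that satisfy*

$$\epsilon(0,0)>0,\qquad |\epsilon''(0,r)|\le B\,\epsilon(0,0)\quad(r\le r_B).\tag{9}$$

*If they are close enough to the reference data in the $C^\infty$ topology, there are $t_1<t_0$, $\theta>1$ and $R_2>0$ such that the solution is smooth in the region*

$$R\le R_2,\qquad t_1\le t<t_0+\theta R .$$

*This region contains no shell crossing and no trapped sphere, and in it:*

*(i) the momenta and the stress-energy of the gas are bounded;*

*(ii) $6\pi(t_0-t)^2\epsilon(t,0)\to1$ as $t\to t_0$, and on $t=t_0$ the functions $\epsilon R^{12/7}$ and $mR^{-9/7}$ are bounded above and away from zero;*

*(iii) an outgoing radial null geodesic has its past end-point at the singularity $(t_0,0)$.*

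In case (D), condition (9) holds for all nearby data if $B$ is large. In case (G), it allows $\epsilon(0,r)=\alpha\hat\epsilon(r)$ for any fixed profile with $\hat\epsilon(0)>0$ and all small $\alpha>0$. The density law in (ii) is the one Penston found for Newtonian dust [17].

## III. The end state of the collapse

### A. Bounds near the focus

Put $a=R/r$, $V=-\dot a$ and $\sigma=a/V$. The quantity $\sigma$ is the local collapse time scale. The function $\mu=4\pi\epsilon a^2A$ depends only on $r$. Define

$$M=\int_0^1\lambda^2(\mu W)(t,\lambda r)\,d\lambda,\quad \chi=\rho+\frac{j\dot R}{W},\quad \kappa_1=\frac{4\pi}{R^3}\int_0^r\chi R^2R'\,dr,\quad \kappa=\kappa_1+4\pi p .\tag{10}$$

Then $m=r^3M+R^3\kappa_1$, and the equation for $\ddot R$ becomes

$$\dot V=M/a^2+\kappa a .\tag{11}$$

For $i=1,2$ put

$$x=\frac{M}{aV^2},\qquad z_i=\frac{\partial_r^ia}{V},\qquad N_i=\frac{xz_i}{\sigma}-\frac{\partial_r^i\dot a}{V}.\tag{12}$$

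Differentiation gives

$$\dot\sigma=-1-x-\kappa\sigma^2,\qquad \sigma'=(1+x)z_1-\sigma N_1 .\tag{13}$$

We shall prove the conclusions of Theorem 1 from conditions on a slice $t=t_1$, $R\le R_1$. They involve a constant $C_0\ge1$ and a number $\delta$ that is sufficiently small in terms of $C_0$ and $Q$. The conditions on the dust are

$$0<\sigma\le\delta,\quad \sigma(t_1,0)\le R_1/10,\quad V\ge1/C_0,\quad aV^2\le C_0,\quad x\le0.55,\tag{14}$$

$$|z_1-Qr|\le Qr/4,\quad |N_1|+|W'|\le C_0r,\quad |z_2|+\sigma|N_2|\le C_0,\quad |\mu''|\le C_0\mu(0).\tag{15}$$

For the gas we require $f\le C_0$, and $|\xi|\le C_0$ on the support of $f$. In addition, along every curve $(c(\lambda),\xi(\lambda))$ in the mass shell, we require at points of this slice that

$$|\partial_\lambda f|\le C_0I_1,\qquad |\partial_\lambda^2f|\le C_0(I_1^2+I_2).\tag{16}$$

Here $I_1=|\partial_\lambda c|+|\nabla_\lambda\xi|$ and $I_2=|\nabla_\lambda\partial_\lambda c|+|\nabla_\lambda^2\xi|$, with $\xi$ regarded as a four-vector and norms taken in the dust frame.

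The data of Theorem 1 reach such a slice. For the reference solution $\tau$ is bounded below by a multiple of $r^2$, and differentiating (8) gives the following near the focus:

- $\sigma$ is comparable to $\tau$, and $V$ is comparable to $\tau^{\nu-1}$.
- $z_1=T'+O(r\tau)$, $z_2=O(1)$ and $N_2=O(1/\tau)$.
- In case (D), $k=V^2-2M/a$, $M$ and $W$ are smooth even functions of $r$ alone. So $x\to1/2$, and $V^2N_1=k'/2+M'/a=O(rV^2)$.
- In case (G), $x=0$, and $a$ and $W$ are smooth in $(t,r^2)$. So again $N_1=O(r)$.

In both cases $W'=O(r)$. The reference $f$ is zero or smooth at the focus, which gives (16). Test particles starting in $\mathcal K$ have bounded momenta near the focus. In case (G) this follows from smoothness. In case (D) it follows from the first argument of Section III.B, applied to the reference metric.

We can therefore fix $C_0$, then $\delta$, then a small $R_1$, and then $t_1$ close to $t_*$, so that the conditions hold with room to spare. By Lemma 1 they hold for nearby data. The bound on $\mu''$ comes from (9).

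From now on, $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $C_0$ and $Q$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. The symbol $o(1)$ refers to $\delta\to0$. We work in

$$\mathcal D=\{t\ge t_1,\ R+2(t-t_1)\le R_1\}$$

and put

$$\varphi(t)=\sigma(t,0),\qquad d=\varphi+R/10,\qquad \Lambda=\sigma/d,\qquad \Gamma=\sigma^{-1/10}\Lambda^3 .$$

Assume that up to some time, with $\varphi>0$, the following bounds hold:

$$\begin{gathered}\sigma\le2\delta,\quad V\ge\frac1{2C_0},\quad aV^2\le4C_0,\quad x\le0.6,\quad |\xi|\le2C_0\ \text{ on supp}\,f,\\ |z_1-Qr|\le\frac{Qr}2,\quad |N_1|\le r\sigma^{-9/10},\quad |W'|\le r\sigma^{-1/10},\quad |z_2|+\sigma|N_2|\le\Gamma .\end{gathered}\tag{17}$$

They hold with room to spare at $t_1$. We shall improve every one of them, so that by continuity they persist.

By (13), $\sigma'\asymp r$. In particular $\sigma\ge\varphi$, and $\sigma(t,\lambda r)\gtrsim\lambda^2\sigma(t,r)$ for $0<\lambda\le1$. Using $a=V\sigma$, $a^3=aV^2\sigma^2$ and $R'=a(1+rz_1/\sigma)$, we get

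$$\begin{gathered}\sigma\asymp\varphi+r^2,\quad \sigma\lesssim a\lesssim\sigma^{2/3},\quad R\lesssim\sigma^{7/6},\quad |\dot R|\lesssim\sigma^{1/6},\\ |W-1|\lesssim r^2\sigma^{-1/10},\quad a\le R'\asymp A\asymp a .\end{gathered}\tag{18}$$

Thus $|dR/dt|\le2$ on causal curves, and $\mathcal D$ contains the past of each of its points, back to $t_1$.

The moments (4) are bounded and $|j|\le\rho$, so $0\le\kappa\lesssim1$. Hence $V$ increases with time and $-2\le\dot\sigma\le-1$. From (10), (5) and the identity $3M+rM'=\mu W$,

$$M=\frac{1+o(1)}3\mu(0),\quad |M'|+r|M''|\lesssim Mr\sigma^{-1/10},\quad |\dot M|\lesssim\sigma M,\quad 4\pi\epsilon=\frac{3M+rM'}{a^2R'} .\tag{19}$$

We have $\dot A/A=\dot R'/R'-\dot W/W$, and (12) gives $|\partial_r^i\dot a|\le V(|z_i|/\sigma+|N_i|)$. Also $M/a^3=x/\sigma^2$ and $0\le4\pi\epsilon\le(3+o(1))M/a^3$. Therefore, by (6),

$$\Big|\frac{\dot A}A\Big|+\Big|\frac{\dot R}R\Big|\lesssim\frac1\sigma,\qquad |{\rm Riem}|\lesssim\frac1{\sigma^{2}},\qquad \max\Big(\Big|\frac{\ddot A}A\Big|,\Big|\frac{\ddot R}R\Big|\Big)\le\frac{1.2+o(1)}{\sigma^2}.\tag{20}$$

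The last quantity is the norm of the tidal operator of $u$.

Call $r^2\le\varphi$ the *inner zone*. There $\sigma\asymp d\asymp\varphi$. In the remaining *outer zone*, $\sigma\asymp r^2$ and $d\gtrsim ra$. In both zones

$$\sigma^{3/2}\lesssim d\le(1+o(1))\sigma,\qquad a/d\lesssim\min(\sigma^{-1/2},\ \sigma^{-1/3}\Lambda).\tag{21}$$

Along causal curves, $d$ decreases at a rate of at least $0.8$. Along a dust line it decreases at a rate of at least $1$, so $\Lambda(t',r)\lesssim\Lambda(t,r)$ for $t'\le t$.

### B. The motion of the gas

*Momenta.* By (3), (18) and (20), the momentum and the position $\mathbf X=R\mathbf n$ of a particle obey

$$|\dot\xi|\lesssim|\xi|/\sigma,\qquad \dot{\mathbf X}=\xi/\xi^0+o(1).\tag{22}$$

Fix a small $\eta>0$, independently of $\delta$. Call a particle *fast* if at some time its momentum $\xi_*$ has $|\xi_*|\ge\eta$, and *slow* otherwise.

As long as $|\xi-\xi_*|\le|\xi_*|/10$, the component $X$ of $\mathbf X$ along $\xi_*$ increases at a rate of at least $\eta/2$. By (18), $\sigma\gtrsim|X|^{6/7}$ and $|X|\lesssim\delta^{7/6}$. Hence

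$$\int\frac{dt}\sigma\lesssim\frac1\eta\int\frac{dX}{|X|^{6/7}}\lesssim\frac{\delta^{1/6}}\eta .$$

By (22), the momentum of a fast particle is then constant up to a relative error $o(1)$, both forwards and backwards in time. Moreover $\int dt/\sigma=o(1)$ along its whole path in $\mathcal D$. In particular $|\xi|\le1.1\,C_0$ on the support of $f$, which improves (17).

*Geodesic deviation.* Follow a particle backwards from a point where $d=d_0$. Let $s$ be the elapsed proper time and put $D=d_0+s$. On the path we have $d\ge0.8D$, $\sigma\ge(0.8-o(1))D$ and $D\lesssim\delta$. Measure vectors in the rest frame of the particle, which is related to the dust frame by a bounded boost.

For a slow particle, (20) shows that its tidal operator $\mathcal R$ has norm at most $(1.2+O(\eta)+o(1))/\sigma^2$. Since $1.2/0.64<2$, this is at most $2/D^2$ for small $\eta$. For a fast particle, $|\mathcal R|\lesssim1/(\sigma D)$. In either case

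$$|\mathcal R|\le2/D^2+h/D,\qquad h\ge0,\qquad \int h\,ds\le1 .$$

Let $J$ solve $\nabla_s^2J+\mathcal RJ=S$, and put $Y=|\nabla_sJ|/D+|J|/D^2$. Differentiating, the terms without $h$ or $S$ cancel, and $dY/ds\le hY+|S|/D$. Thus

$$Y(s)\lesssim Y(0)+\int_0^s\frac{|S|}{D}\,ds .\tag{23}$$

*First derivatives.* Move the starting point at unit speed with the frame components of $\xi$ fixed, or vary $\xi$ at a fixed point. The resulting Jacobi field has $|J(0)|\lesssim1$ and $|\nabla_sJ(0)|\lesssim1/d_0$. By (23),

$$|J|\lesssim D^2/d_0^2,\qquad |\nabla_sJ|\lesssim D/d_0^2 .$$

Since $f$ is constant along geodesics, (16) bounds the first frame derivatives of $f$ by a multiple of $d_0^{-2}$. For $Z=\rho,j,p,q$ we obtain

$$|uZ|+|eZ|+|e\chi|\lesssim d^{-2},\qquad \frac{|j|+|p-q|+|4\pi\chi-3\kappa_1|}{R}\lesssim d^{-2}.\tag{24}$$

For the second bound, note that $j$ and $p-q$ vanish at the center and that $3\kappa_1$ is an average of $4\pi\chi$. Integrate the first bound when $R\le\varphi$, and use $R\gtrsim d$ otherwise.

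*The gradient of the curvature.* From $R''=V(2z_1+rz_2)$ and the corresponding formula for $\dot R''$,

$$|R''|+|A'|\lesssim\frac{ar\Gamma}\sigma,\qquad |\dot R''|\lesssim\frac{ar\Gamma}{\sigma^2}.\tag{25}$$

Together with (19), (24) and $r/a\lesssim\sigma^{-1/2}$, this gives

$$|e\epsilon|\lesssim\sigma^{-7/2}\Gamma,\qquad \frac{|4\pi\epsilon-3M/a^3|}{R}\lesssim\sigma^{-7/2},\qquad \Big|e\Big(\frac{\dot A}A\Big)\Big|\lesssim\sigma^{-5/2}\Gamma+d^{-2}.$$

By (5), (6) and (7),

$$e\Big(\frac m{R^3}\Big)=\frac WR\Big[4\pi(\epsilon+\chi)-\frac{3m}{R^3}\Big],\qquad |u\epsilon|+\Big|u\Big(\frac m{R^3}\Big)\Big|\lesssim\sigma^{-3}+\frac{|j|}R .$$

The frame components of the curvature are linear combinations of $m/R^3$, $\epsilon$ and the moments. Its covariant derivative contains the $u$ and $e$ derivatives of these components and terms of size $|{\rm Riem}|/\sigma$. It also contains $W/R$ times the anisotropic parts $m/R^3-4\pi(\epsilon+\rho)/3$, $p-q$ and $j$. All of these have now been bounded. Since $\Gamma=\sigma^{29/10}d^{-3}$, we find

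$$|\nabla{\rm Riem}|\lesssim d^{-18/5},\qquad |e(\dot A/A)|\lesssim d^{-3}.\tag{26}$$

*Second derivatives.* Move the starting point along a radial line of the slice, with arc length $\lambda$ and with fixed frame components of $\xi$. The second variation $J_2=\nabla_\lambda J$ satisfies the inhomogeneous Jacobi equation with

$$|S|\lesssim|\nabla{\rm Riem}|\,|J|^2+|{\rm Riem}|\,|J|\,|\nabla_sJ|\lesssim d_0^{-4}(D^{2/5}+D).$$

We have $\nabla_ee=(\dot A/A)u$ and $\nabla_eu=(\dot A/A)e$. So (26) gives $|J_2(0)|\lesssim d_0^{-1}$ and $|\nabla_sJ_2(0)|\lesssim d_0^{-3}$. By (23), the quantity $Y$ for $J_2$ is at most a multiple of $d_0^{-4}$. The same holds for $I_1^2+I_2$ at $t=t_1$. Hence, by (16),

$$|e(eZ)|\lesssim d^{-4},\qquad Z=\rho,j,p,q .\tag{27}$$

### C. The motion of the dust

The gas enters (11) through $\kappa$. We claim that

$$|\kappa'|\lesssim r\sigma^{-8/3},\qquad |\kappa''|\lesssim\sigma^{-17/6}\Lambda^3 .\tag{28}$$

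In the inner zone we use that $\rho$ and $p$ are even functions of the signed distance from the center. By (27), $|\rho'|+|p'|\lesssim aR\sigma^{-4}\lesssim r\sigma^{-8/3}$. By (24), $|(j\dot R/W)'|\lesssim ra^2\sigma^{-3}$, which is smaller. In the outer zone, (24) gives $|\chi'|+|p'|\lesssim ad^{-2}\lesssim r\sigma^{-5/2}$. Thus $|\chi'|+|p'|\lesssim r\sigma^{-8/3}$ everywhere.

It follows that $|4\pi\chi-3\kappa_1|\lesssim\min(1,r^2\sigma^{-8/3})$. In the outer zone this is just the bound by a constant. The identity

$$\kappa_1'=(R'/R)(4\pi\chi-3\kappa_1)$$

now gives the first half of (28). Differentiating it and using (25) gives $|\kappa_1''|\lesssim\sigma^{-8/3}+\Gamma/\sigma$.

Finally, $p''=A^2e(ep)+A'ep$. By (21), (24), (25) and (27), the two terms are bounded by multiples of

$$a^2d^{-4}\lesssim\sigma^{-17/6}\Lambda^3,\qquad R\,\Gamma\sigma^{-1}d^{-2}\lesssim\sigma^{-21/10}\Lambda^4\lesssim\sigma^{-13/5}\Lambda^3 .$$

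This proves (28).

Differentiate (11) with respect to $r$. The function $y=\partial_r^ia$ satisfies $\ddot y=(2M/a^3-\kappa)y+G_i$, where

$$G_1=-\frac{M'}{a^2}-\kappa'a,\qquad G_2=-\frac{6Ma'^2}{a^4}+\frac{4M'a'}{a^3}-\frac{M''}{a^2}-2\kappa'a'-\kappa''a .$$

In the variables (12), these equations read

$$\dot z_i=-N_i-\kappa\sigma z_i,\qquad \partial_t(V^2N_i)=\kappa V^2\big[(1-x)z_i+\sigma N_i\big]+\frac{\dot MVz_i}{a^2}-VG_i .\tag{29}$$

The singular coefficient $2M/a^3$ has cancelled. By (19) and (28),

$$|G_1|\lesssim Vr\sigma^{-5/3},\qquad |G_2|\lesssim V\sigma^{-2}\Lambda^3 .$$

The other terms in the second equation of (29) are at most a multiple of $V^2(|z_i|+\sigma|N_i|)$.

We integrate along a dust line. Recall that $\dot\sigma\le-1$, that $V$ increases, and that $\Lambda$ is bounded by a multiple of its final value. We obtain

$$|N_1|\lesssim r\sigma^{-2/3},\qquad |z_1-z_1(t_1)|\lesssim r\delta^{1/3},\qquad |N_2|\lesssim\frac{\Lambda^3}\sigma,\qquad |z_2|\lesssim\Lambda^3\log\frac1\sigma .$$

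By (5), (24) and (21), $|\dot W'|\lesssim ra^2d^{-2}\lesssim r/\sigma$. Hence $|W'|\lesssim r\log(1/\sigma)$. For small $\delta$, these estimates improve the second line of (17).

For the first line, $\sigma\le\delta$ and $V\ge1/C_0$ follow from monotonicity. The function $k=V^2-2M/a=(1-2x)V^2$ satisfies

$$\dot k=2\kappa aV-2\dot M/a,\qquad |\dot k|\lesssim\sigma V^2 .\tag{30}$$

So $k=k(t_1)+o(1)V^2$, where $-0.1\le k(t_1)/V(t_1)^2\le1$. This gives $x\le0.55+o(1)$ and $aV^2=ak+2M\le3C_0$. All the bounds in (17) have now been improved.

### D. The naked singularity

The estimates above bound the quantities in Lemma 1 wherever $d$ is bounded away from zero. The solution therefore exists until $\varphi$ vanishes, at a time $t_0\le t_1+R_1/10$. It extends smoothly to $t=t_0$ for $r>0$.

Now use $\mu(0)>0$. By (30), $|\dot k|\lesssim\sigma^{1/3}$, so $k$ is bounded. As $\sigma\to0$ it follows that $aV^2\to2\mu(0)/3$ and $x\to1/2$. Then (13) gives $\varphi\sim\frac32(t_0-t)$, and

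$$4\pi\epsilon(t,0)=\frac{3x}{\varphi^2}\sim\frac{2}{3(t_0-t)^2}.$$

On $t=t_0$, the quantities $\sigma$, $R$, $\epsilon$ and $m$ are comparable to $r^2$, $r^{7/3}$, $r^{-4}$ and $r^3$. The constants here may depend on $\mu(0)$. This proves (ii).

To pass beyond $t_0$, choose $\theta\in(1,2)$ such that a particle with $|\xi|\le2C_0$ has speed less than $1/\theta$. Consider the wedge

$$\mathcal W=\{0\le t-t_0<\theta R\}\cap\mathcal D .$$

Let a subscript $0$ on $R,A,W,\sigma$ denote the value at $t_0$ on the same shell. Suppose provisionally that in $\mathcal W$:

- $R/R_0$ and $A/A_0$ lie in $[1/2,2]$, and $|W-W_0|\le R_0$;
- $\sigma_0(|\dot R|/R+|\dot A|/A)$ is at most four times its supremum at $t_0$;
- $|\xi|\le2C_0$ on the support of $f$.

Then $\dot R=o(1)$ and $W=1+o(1)$. So $\theta R-t$ decreases along dust lines and particle paths, and neither can enter $\mathcal W$ through its inner edge.

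A shell spends in $\mathcal W$ a time at most $\theta R\lesssim\sigma_0^{7/6}=o(\sigma_0)$. By (7) and conservation of the dust, $|m|/R^3+\epsilon\lesssim\sigma_0^{-2}$. Equations (5) and (6) then show that $R/R_0$, $A/A_0$, $\sigma_0\dot R/R$ and $\sigma_0\dot A/A$ change by $o(1)$, and that $|W-W_0|\lesssim R_0^2$. The momentum argument of Section III.B applies with $\sigma_0$ in place of $\sigma$. Thus all the provisional bounds improve.

On any set $\theta R-(t-t_0)\ge{\rm const}>0$, the curvature is bounded along the whole past of each particle path. The Jacobi equation then bounds the first derivatives of $f$. The $r$-derivatives of $R,\dot R,A,\dot A,W$ obey linear ordinary differential equations with bounded coefficients and sources, so they are bounded too. By Lemma 1 the solution is smooth throughout $\mathcal W$. It has $A>0$ and $2m/R=o(1)$, and (i) holds. We may take $R_2=R_1/10$.

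Along an outgoing radial light ray, $dR/dt=W+\dot R=1+o(1)$. A ray leaving the center at a time $t_c<t_0$ therefore stays in $t<t_0+\theta R$ until it reaches $R=R_2$. As $t_c\uparrow t_0$, these rays converge monotonically to a null geodesic on which

$$t-t_0=(1+o(1))R,\qquad 0<R\le R_2 .\tag{31}$$

It lies inside $\mathcal W$, and $\epsilon\to\infty$ along it as $R\to0$. This proves (iii) and completes the proof of Theorem 1. ∎

### E. Dust released from rest in a star cluster

An isotropic cluster is a static solution with $f=\Phi(E)$. Here $E$ is the conserved particle energy and $e^{\psi}$ is the static lapse. We take $\Phi\ge0$ smooth, the support compact and the central density positive. Clusters with compact support are constructed in [18]. Rounding off $\Phi$ near its cut-off energy makes them smooth. The support stays compact because $e^\psi$ crosses the cut-off transversally.

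In this subsection $\rho$ and $p$ are measured in the static frame, and

$$\rho=\rho_0+\tfrac12\rho_2R^2+\dots,\qquad p=p_0+\tfrac12p_2R^2+\dots,\qquad \omega^2=\tfrac{4\pi}3(\rho_0+3p_0).$$

The potential $\psi$ increases outwards, and

$$\rho=4\pi e^{-4\psi}\int_{e^\psi}^\infty\Phi(E)E^2\sqrt{E^2-e^{2\psi}}\,dE,\qquad \frac{dp}{dR}=-(\rho+p)\frac{d\psi}{dR}.$$

So $\rho$ and $p$ decrease outwards, with $\rho_2\le0$ and $p_2=-(\rho_0+p_0)\omega^2<0$.

Consider the geodesics starting from rest on a static slice. They have $\dot A=0$ initially, and $W>0$ throughout. The combination $\rho-p+2q$ in (6) is invariant under radial boosts. Therefore

$$\ddot A+\Big[4\pi(\rho+p)-\frac{2m}{R^3}\Big]A=0 .\tag{32}$$

Since $3m/R^3\ge4\pi\rho$, the bracket is at most $\frac{4\pi}3(\rho+3p)$. It is thus less than $\omega^2$ except at the center, where it equals $\omega^2$. By Sturm comparison, $A>0$ for $r>0$ and $t\le t_*=\pi/(2\omega)$. Then $R=\int_0^rAW\,dr>0$ as well. At the center $a=\cos\omega t$, so the congruence first focuses there, at the time $t_*$.

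Near the center the bracket in (32) equals $\omega^2-\beta R^2+O(R^4)$, where $\beta=-\frac{2\pi}5(3\rho_2+5p_2)$. Also $R=r\cos\omega t+O(r^3)$. Variation of constants gives

$$A(t_*,r)=\frac{\beta r^2}{\omega}\int_0^{t_*}\cos^4\omega t\,dt+O(r^4)=\frac{3\pi\beta}{16\omega^2}r^2+O(r^4).$$

On the other hand, (8) gives $R'(t_*,r)=\frac32\omega Qr^2+O(r^4)$. Since $R'=AW$,

$$Q=-\frac{\pi^2}{20\,\omega^3}\,(3\rho_2+5p_2)>0 .\tag{33}$$

Every such cluster therefore has a simple focus of type (G).

Simple focuses of type (G) also occur in every smooth spherical Einstein-Vlasov solution with a regular Cauchy surface on which $W>0$. In flat space take $R=r(1-t\,g(r))$. Here $g$ is smooth, even, of compact support and non-increasing for $r\ge0$, with $g(0)=1$ and $g''(0)<0$. This congruence has a simple focus with $T=1/g$, and its initial slice is a hyperplane outside a ball. Shrink this slice and insert it at the center of the given Cauchy surface. The rescaled geometry tends smoothly to flat space, so the simple focus persists. By Theorem 1, every such solution is a limit of mixtures that form naked singularities.

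## IV. Global visibility and strength of the singularity

Let $\gamma$ be the limit of the outgoing light rays from the center of the reference solution as $t\uparrow t_*$.

**Theorem 2.** *Suppose that $\gamma$ enters the Schwarzschild exterior of the reference solution. Suppose also that on $\gamma$ and in its past, apart from the focus, the reference solution is smooth with $2m<R$, and the chart (1) is regular for $r\le r_d$. Assume any reference dust lies in $r\le r_d$. Then for sufficiently close data as in Theorem 1, with the dust supported in $r\le r_d$, the ray (31) reaches future null infinity.*

*Proof.* Take a sequence of such data converging to the reference data. By Lemma 1 the solutions converge for $t<t_*$. Since $0<t_0-t\le\varphi(t)$, we get $t_0\to t_*$. The bounds of Section III, and the higher derivative bounds from Lemma 1, are uniform on compact subsets of the wedge. By compactness and uniqueness, the solutions converge smoothly there to the reference solution.

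Any limit of the rays (31) is an outgoing ray issuing from the focus within the wedge. There is only one such ray. Indeed, the time separation $\Delta$ of two of them obeys $|d\Delta/dr|\lesssim(A_0/\sigma_0)|\Delta|$ and tends to zero at $r=0$, while

$$\int\frac{A_0\,dr}{\sigma_0}\lesssim\int\frac{dR_0}{R_0^{6/7}}<\infty .$$

So the rays (31) converge to $\gamma$ in the wedge.

Choose a spacelike hypersurface that starts in the wedge just to the future of $\gamma$, crosses $\gamma$ and runs outwards. The solutions converge on its inner part by what was just shown. They converge on the rest by Cauchy stability, since that part is outside the causal future of the focus. Now apply Cauchy stability from this hypersurface. Use the comoving chart for $r\le r_d$, and arbitrary geodesic charts beyond. The solutions and the rays converge near every compact later segment of $\gamma$.

Particles from $\mathcal K$ that are still ahead of $\gamma$ in the Schwarzschild exterior have bounded energy. So $\gamma$ overtakes them all within a finite radius. Far enough along the sequence, the ray (31) therefore reaches a sphere with $R>2m$ that lies outside all the matter. By Birkhoff's theorem it continues to null infinity. ∎

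The hypotheses hold for a Tolman-Bondi cloud starting from rest with decreasing density and $\epsilon''(0,0)<0$, once the density is scaled down sufficiently [7]. These globally naked singularities are therefore stable under the addition of a collisionless gas.

They also hold for every cluster of Section III.E, if $r_d$ is small. A cluster has $2m<R$ everywhere, and all its outgoing rays escape. Near the focus, $\gamma$ has $t-t_*=O(r^3)$, whereas $T(r)-t_*\sim Qr^2/2$. So the chart is regular on $\gamma$ and in its past for small $r$. Combining (33) with Theorems 1 and 2 gives the following.

**Theorem 3.** *Take any smooth isotropic static cluster of compact support. Let $\hat\epsilon\ge0$ be any smooth profile of compact support with $\hat\epsilon(0)>0$. For all sufficiently small $\alpha>0$, dust of density $\alpha\hat\epsilon$ released from rest in the cluster forms a naked singularity. It does so at a central proper time that tends to $\pi/(2\omega)$ as $\alpha\to0$. There is an $r_d>0$, depending only on the cluster, such that the singularity is globally naked when $\hat\epsilon$ is supported in $r\le r_d$ and $\alpha$ is small.*

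The gas does not change the curvature strength. Along the central world line, (i) and (ii) give

$$(t_0-t)^2R_{ab}u^au^b\to2/3 ,$$

so the strong curvature condition holds there. Along the ray (31), $\int|\dot A/A|\,dt$ is finite, and so the affine parameter $s$ is comparable to $R$. For its tangent $K^a$,

$$s^2R_{ab}K^aK^b=O(R^{2/7})\to0 .$$

The singularity is thus weak along this ray, as in the second-derivative case of [3,4].

Our results concern spherical symmetry and the non-degenerate smooth case $Q>0$. They do not extend the third-derivative threshold of [4] to the mixture. That case has $Q=0$, and the integral that bounds the heating of the gas diverges there. Nor do they address a gas with no cold component. They do show that a smooth velocity dispersion in all but an arbitrarily small fraction of the matter is not enough to enforce cosmic censorship.

## REFERENCES

[1] D. M. Eardley and L. Smarr, Phys. Rev. D **19**, 2239 (1979).

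[2] D. Christodoulou, Commun. Math. Phys. **93**, 171 (1984).

[3] R. P. A. C. Newman, Class. Quantum Grav. **3**, 527 (1986).

[4] T. P. Singh and P. S. Joshi, gr-qc/9409062 (1994).

[5] S. Jhingan, P. S. Joshi and T. P. Singh, gr-qc/9604046 (1996).

[6] R. Giambò and G. Magli, math-ph/0209059 (2002).

[7] N. Ortiz and O. Sarbach, arXiv:1106.2504 (2011), Theorem 2.

[8] M. Smith, arXiv:2611.22970 (2026).

[9] T. Harada, H. Iguchi and K. Nakao, Phys. Rev. D **58**, 041502 (1998).

[10] R. Giambò, F. Giannoni, G. Magli and P. Piccione, Commun. Math. Phys. **235**, 545 (2003).

[11] Y. Guo, M. Hadžić and J. Jang, Ann. PDE **9**, 4 (2023).

[12] A. D. Rendall, Class. Quantum Grav. **9**, L99 (1992).

[13] A. D. Rendall and J. J. L. Velázquez, arXiv:1009.2596 (2010).

[14] H. Andréasson and G. Rein, arXiv:2410.06701 (2024).

[15] N. Ortiz and O. Sarbach, Class. Quantum Grav. **31**, 075001 (2014).

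[16] G. Rein and A. D. Rendall, Commun. Math. Phys. **150**, 561 (1992).

[17] M. V. Penston, Mon. Not. R. Astron. Soc. **144**, 425 (1969).

[18] G. Rein and A. D. Rendall, gr-qc/9812061 (1998).
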